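\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
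\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Quot}{\mathcal{Q}\mathit{uot}}
\newcommand{\GoodQuot}{\mathcal{Q}\mathit{uot}^{\operatorname{good}}}
\newcommand{\GoodHilb}{\mathcal{H}\mathit{ilb}^{\operatorname{good}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\univ}{\mathrm{un}}

\title{Open charts for good Hilbert functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S\ae d\'en St\aa hl's theorem that the good Hilbert functor is an algebraic space. We cover the functor by open subfunctors that are locally closed in ordinary Quot spaces of the good moduli space. The argument needs no formal GAGA, deformation theory or derived categories on the stack, and it applies to quotients of any coherent sheaf over any noetherian base.
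\end{abstract}
\maketitle

\section{Introduction}
This note concerns a Hilbert moduli problem for stacks that need not be separated. Consider an algebraic stack $\X$ over a scheme $S$, with a good moduli space $\phi\colon\X\to X$. For an $S$-scheme $T$, let $\GoodHilb_\X(T)$ be the set of closed substacks $\Z\subseteq\X_T$ such that
\begin{itemize}
\item $\Z$ is flat and of finite presentation over $T$, and
\item the image $\phi_T(\Z)\subseteq X_T$ is proper over $T$.
\end{itemize}
This is the \emph{good Hilbert functor} of S\ae d\'en St\aa hl. Our aim is a simpler proof of his main result \cite[Theorem~A]{SS}.

\begin{thmx}\label{thm:A}
Let $\X\to S$ be an algebraic stack of finite type, where $S$ is a scheme of finite type over a field. Assume that $\X$ has affine diagonal and the resolution property, and that it has a good moduli space $X$ which is separated over $S$. Then $\GoodHilb_\X$ is an algebraic space, locally of finite presentation over $S$.
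\end{thmx}

Here the \emph{resolution property} means that each coherent sheaf on $\X$ is a quotient of a vector bundle.

\medskip
\noindent\textbf{Background.}
Quot functors were shown to be representable by Grothendieck for quasi-projective schemes \cite{Gro}, and by Artin for separated algebraic spaces \cite{Art}. The difficulty in Theorem~\ref{thm:A} is that only $X$ is separated, whereas the subobjects live on $\X$.

The proof in \cite{SS} verifies Hall's form of Artin's criteria \cite{Hall}. Effectivity comes from a new formal GAGA theorem that extends \cite{GZB}. Coherence of the deformation and obstruction theories comes from compact generation of the derived category, through \cite{HR} and the Luna slice theorem for stacks \cite{AHR20}. Related theorems are also proved with Artin's criteria on the stack. Alper, Hall and Rydh treat Quot functors in the case $X=S$, without the resolution property \cite{AHR20,AHR19}. Halpern-Leistner and Preygel treat coherent sheaves on flat, formally proper stacks \cite{HLP}.

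Two more explicit constructions are closer to ours. For suitable tame Deligne--Mumford stacks, Olsson and Starr compare the Quot functors of $\X$ and $X$ through the functor $\phi_*(\cE^\vee\otimes-)$, where the vector bundle $\cE$ generates all sheaves relative to $X$ \cite{OS}. No such bundle exists on $B\mathbb{G}_m$, for instance. Their comparison also uses a flattening stratification, which they deduce from the representability of the Quot functor of $\X$. Haiman and Sturmfels describe a multigraded Hilbert scheme by finitely many degrees, chosen to contain the generators and syzygies of all ideals with a given Hilbert function \cite[\S3]{HS}. The existence of these degrees rests on Maclagan's finiteness theorem for monomial ideals.

\medskip
\noindent\textbf{This paper.}
We take the functor $\phi_*(\cE^\vee\otimes-)$ from Olsson and Starr, and the idea of recording generators and syzygies from Haiman and Sturmfels. We observe that $\cE$ can be chosen for one point at a time, so that neither a boundedness theorem nor a flattening stratification is needed.

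Given an ideal $\cJ$ on a geometric fiber of $\X\to S$, we choose $\cE$ large enough to present $\cJ$. Then $\cI\mapsto\phi_*(\cE^\vee\otimes\cI)$ identifies an open neighborhood of $\cJ$ in $\GoodHilb_\X$ with a locally closed subspace of a Quot space on $X$. The main point is that the inverse construction produces flat families. This is Proposition~\ref{prop:flat}, which is proved by splitting one exact sequence.

At no extra cost, the argument applies to the functor $\GoodQuot_\cF$ of flat quotients of a coherent sheaf $\cF$ whose support has proper image in the good moduli space; see Definition~\ref{def:quot}.

\begin{thmx}\label{thm:B}
Let $S$ be a noetherian scheme and $\X$ an algebraic stack of finite type over $S$ with the resolution property. Let $\phi\colon\X\to X$ be a good moduli space, with $X$ separated and of finite type over $S$. For every coherent sheaf $\cF$ on $\X$, the functor $\GoodQuot_\cF$ is an algebraic space, separated and locally of finite presentation over $S$. It is a scheme if $X$ is quasi-projective over $S$.
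\end{thmx}

Theorem~\ref{thm:A} follows by taking $\cF=\cO_\X$. No result of \cite{SS} is used. The only representability theorem that we quote is the classical one of Grothendieck and Artin, and we apply it only to the algebraic space $X$ and its base changes. When $X$ is quasi-projective, Grothendieck's construction suffices, so Artin's criteria do not enter even indirectly.

\section*{Conventions and notation}
As in \cite{Alp,SS}, algebraic stacks have quasi-compact and separated diagonal. Sheaves of modules and their subsheaves are quasi-coherent, and vector bundles have finite rank. A subscript $T$, or $B$ if $T=\spec B$, denotes base change. Test schemes $T$ need not be noetherian.

The support of a sheaf of finite type is closed, commutes with pullback, and is empty only for the zero sheaf. This follows from Nakayama's lemma on a smooth chart. In an algebraic space that is separated and of finite type over $T$, a closed subset is \emph{proper over $T$} if it is so with one, equivalently every, closed subspace structure.

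For a sheaf $\cM$ on $\X_B$ and a $B$-module $N$, the sheaf $\Tor_1^B(\cM,N)$ is computed from a free resolution of $N$. On smooth affine charts it is the usual Tor module. For a $B$-algebra $B'$, we identify sheaves on $\X_{B'}$ with modules over $\cO_{\X_B}\otimes_BB'$. In this way $\Tor_1^B(\cM,B')$ is a sheaf on $\X_{B'}$. The same conventions apply to $X$.

\section{Good moduli spaces}\label{sec:gms}
A quasi-compact and quasi-separated morphism $\phi\colon\X\to X$ to an algebraic space is a \emph{good moduli space} if $\phi_*$ is exact on quasi-coherent sheaves and $\cO_X\to\phi_*\cO_\X$ is an isomorphism. We need the following basic properties, with numbering from \cite{Alp}.
\begin{itemize}
\item[(G1)] Any base change of $\phi$ along a morphism of algebraic spaces is a good moduli space [Proposition~4.7(i)].
\item[(G2)] The morphism $\phi$ is universally closed [Theorem~4.16(ii)].
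\item[(G3)] The natural map $\phi_*\cM\otimes\cN\to\phi_*(\cM\otimes\phi^*\cN)$ is an isomorphism for all sheaves $\cM$ on $\X$ and $\cN$ on $X$ [Proposition~4.5].
\item[(G4)] If $\X$ is noetherian, then $\phi_*$ preserves coherence [Theorem~4.16(x)].
\item[(G5)] If $\X$ is of finite type over an excellent scheme $S$, then so is $X$ [Theorem~4.16(xi)].
\end{itemize}
Following \cite{SS}, we call the closed set $\phi_T(\supp\cM)$ the \emph{good support} of a sheaf $\cM$ of finite type on $\X_T$.

From here until the proof of Theorem~\ref{thm:B}, we keep the hypotheses of that theorem and assume that $S=\spec R$ is affine.

\begin{lemma}\label{lem:res}
Let $T$ be an affine $S$-scheme and $\cM$ a sheaf of finite type on $\X_T$. Then $\cM$ is a quotient of $\cV_T$ for some vector bundle $\cV$ on $\X$. If $\cM$ is finitely presented, there is an exact sequence $\cV'_T\to\cV_T\to\cM\to0$ with $\cV$ and $\cV'$ vector bundles on $\X$.
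\end{lemma}
\begin{proof}
The projection $p\colon\X_T\to\X$ is affine, so $p^*p_*\cM\to\cM$ is surjective. Every sheaf on a noetherian stack is the filtered union of its coherent subsheaves \cite[Proposition~15.4]{LMB}. Since $\cM$ is of finite type and $\X_T$ is quasi-compact, $p^*\cN\to\cM$ is surjective for some coherent $\cN\subseteq p_*\cM$. Choose a vector bundle $\cV$ that surjects onto $\cN$. For the second claim, apply the first to the kernel of $\cV_T\to\cM$.
\end{proof}

Let $\cE$ be a vector bundle on $\X$ and $T$ an algebraic space over $S$. For sheaves $\cM$ on $\X_T$ and $\cK$ on $X_T$, put
\[\Phi\cM=\phi_{T*}(\cE_T^\vee\otimes\cM),\qquad L\cK=\cE_T\otimes\phi_T^*\cK.\]
The functor $L$ commutes with base change and is left adjoint to $\Phi$. In particular, the global sections of $\Phi\cM$ are the maps $\cE_T\to\cM$.

\begin{lemma}\label{lem:phi}
The functor $\Phi$ is exact and has the following properties.
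\begin{enumerate}
\item It commutes with every base change $T'\to T$.
\item If $T=\spec B$, then $\Phi\Tor_1^B(\cM,N)\cong\Tor_1^B(\Phi\cM,N)$ for every $B$-module $N$.
\item It preserves flatness over $T$, and it preserves finite presentation.
\item If $\cM$ is a finitely presented quotient of $\cE_T$, then $\supp\Phi\cM$ is the good support of $\cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactness follows from (G1). Claims (1)--(3) are \'etale local, so let $T=\spec B$ and $T'=\spec B'$. By (G3) for $\phi_T$, we have
\[(\Phi\cM)\otimes_BN\cong\Phi(\cM\otimes_BN),\]
naturally in the $B$-module $N$. Taking $N=B'$ gives (1). Applying this to a free resolution of $N$ gives (2), and hence the claim on flatness. A presentation of $\cM$ as in Lemma~\ref{lem:res} exhibits $\Phi\cM$ as the cokernel of $(\Phi\cV')_T\to(\Phi\cV)_T$, which is finitely presented by (G4).

For (4), let $V\subseteq X_T$ be open. If $\cM$ vanishes on $\phi_T^{-1}(V)$, then $\Phi\cM$ vanishes on $V$. The converse holds because the surjection $\cE_T\to\cM$ is a section of $\Phi\cM$. So the two closed sets have the same complement.
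\end{proof}

For a subsheaf $\cK\subseteq\Phi\cF_T$, let $\gen{\cK}\subseteq\cF_T$ be the image of the adjoint map $L\cK\to\cF_T$. The formation of this map commutes with base change. For any subsheaf $\cI\subseteq\cF_T$, adjunction gives
\begin{equation}\label{eq:adj}
\gen{\cK}\subseteq\cI\iff\cK\subseteq\Phi\cI.
\end{equation}

We call a sheaf on $\X_T$ \emph{$\cE$-generated} if it is a quotient of $L\cK$ for some sheaf $\cK$ on $X_T$. This property is stable under base change, and it holds for quotients of $\cE_T=L\cO_{X_T}$. Every map $L\cK\to\cI$ factors through $L\Phi\cI$, so a subsheaf $\cI\subseteq\cF_T$ is $\cE$-generated exactly when $\cI=\gen{\Phi\cI}$. Adjunction also shows that
\begin{equation}\label{eq:orth}
\Hom(\cM,\cN)=0\quad\text{if $\cM$ is $\cE$-generated and $\Phi\cN=0$.}
\end{equation}

\section{Quot functors of algebraic spaces}\label{sec:quot}
Let $Y\to Z$ be a separated morphism of finite presentation between algebraic spaces, and let $\cM$ be a finitely presented sheaf on $Y$. For a $Z$-scheme $T$, let $\Quot_\cM(T)$ be the set of subsheaves $\cK\subseteq\cM_T$ such that $\cM_T/\cK$ is finitely presented, is flat over $T$, and has proper support over $T$. The following classical theorem goes back to \cite[\S6]{Art}. See \cite[Theorem~1.1]{OS} for this formulation and a corrected proof, and \cite{Gro,Nit} for the quasi-projective case.

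\begin{theorem}[Grothendieck, Artin]\label{thm:quot}
The functor $\Quot_\cM$ is an algebraic space, separated and locally of finite presentation over $Z$. It is a scheme if $Z$ is a noetherian affine scheme and $Y\to Z$ is quasi-projective.
\end{theorem}

Separatedness has the following well-known consequence.

\begin{corollary}\label{cor:zero}
Let $v\colon\cM\to\cN$ be a map of finitely presented sheaves on $Y$, where $\cN$ is flat with proper support over $Z$. There is a closed subspace of $Z$ through which $T\to Z$ factors if and only if $v_T=0$.
\end{corollary}
\begin{proof}
The surjections $(v,1)$ and $(0,1)$ from $\cM\oplus\cN$ to $\cN$ define two sections of the separated morphism $\Quot_{\cM\oplus\cN}\to Z$. Their kernels over $T$ agree exactly when $v_T=0$. Take the equalizer of the two sections.
\end{proof}

\section{A flatness criterion for good moduli spaces}\label{sec:flat}
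We recall two facts about a noetherian ring $B$, a $B$-algebra $C$ of finite type, and a finite $C$-module $M$.
\begin{itemize}
\item[(F1)] If $\fp\subset B$ is a prime with residue field $\kappa(\fp)$ and $\Tor_1^B(M,\kappa(\fp))=0$, then $M$ is $B$-flat at every prime of $C$ over $\fp$ \cite[Tag~00MK]{Stacks}.
\item[(F2)] The primes of $C$ at which $M$ is $B$-flat form an open set \cite[Th\'eor\`eme~11.1.1]{EGA}.
\end{itemize}
Both extend to coherent sheaves on $\X_B$ by passing to smooth charts.

The functor $\Phi$ may kill nonzero sheaves, so flatness of $\Phi\cG$ does not in general imply flatness of $\cG$. We obtain such an implication along a given fiber by choosing $\cE$ as follows.

\begin{definition}\label{def:adapted}
Let $\kappa$ be a field over $R$ and $\cJ\subseteq\cF_\kappa$ a subsheaf. A vector bundle $\cE$ on $\X$ is \emph{adapted to $\cJ$} if
\begin{itemize}
\item[(a)] $\cF$ is a quotient of $\cE$,
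\item[(b)] there is an exact sequence $\cE_1\to\cE_0\to\cJ\to0$ in which $\cE_0$ and $\cE_1$ are direct summands of $\cE_\kappa$, and
\item[(c)] $\Tor_1^R(\cF,\kappa)$ is a quotient of $\cE_\kappa$.
\end{itemize}
\end{definition}

Condition (c) is automatic when $\cF$ is flat over $S$.

\begin{lemma}\label{lem:adapted}
Given finitely many subsheaves of $\cF_\kappa$, there is a vector bundle adapted to all of them.
\end{lemma}
\begin{proof}
Let $\mathfrak{r}=\ker(R\to\kappa)$. As $\kappa$ is flat over $R/\mathfrak{r}$, the sheaf $\Tor_1^R(\cF,\kappa)$ is the pullback of the coherent sheaf $\Tor_1^R(\cF,R/\mathfrak{r})$, so it is coherent on $\X_\kappa$. Subsheaves of $\cF_\kappa$ are coherent too. By Lemma~\ref{lem:res}, each required condition therefore holds for some vector bundle. The direct sum of these bundles satisfies all the conditions.
\end{proof}

\begin{proposition}\label{prop:flat}
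Let $B$ be a noetherian $R$-algebra and $B\to\kappa$ a homomorphism to a field, with kernel $\fp$. Let $\cI\subseteq\cF_B$ be an $\cE$-generated subsheaf with quotient $\cG$, and let $\cJ$ be the image of $\cI_\kappa\to\cF_\kappa$. If $\cE$ is adapted to $\cJ$ and $\Phi\cG$ is flat over $B$, then $\cG$ is flat over $B$ at every point over $\fp$.
\end{proposition}
\begin{proof}
Put $\cN=\Tor_1^B(\cG,\kappa)=\Tor_1^B(\cG,\kappa(\fp))\otimes_{\kappa(\fp)}\kappa$. By (F1) it suffices to prove that $\cN=0$. We know from Lemma~\ref{lem:phi}(2) that $\Phi\cN=0$. Consider the exact sequence
\[\Tor_1^B(\cF_B,\kappa)\longrightarrow\cN\longrightarrow\cI_\kappa\xrightarrow{\ u\ }\cJ\longrightarrow0\]
on $\X_\kappa$.

The change of rings map $\Tor_1^R(\cF,\kappa)\to\Tor_1^B(\cF_B,\kappa)$ is surjective. To see this, take an $R$-free resolution $P_\bullet$ of $\cF$ on an affine chart. Then $P_1\otimes_RB\to P_0\otimes_RB$ begins a $B$-free resolution of $\cF_B$, so both modules are, compatibly, quotients of $\ker(P_1\otimes_R\kappa\to P_0\otimes_R\kappa)$. By (c) and \eqref{eq:orth}, the first arrow of the sequence is therefore zero. Hence $\cN=\ker u$, and $\Phi u$ is an isomorphism.

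Taking global sections, we find that
\[u_*\colon\Hom(\cM,\cI_\kappa)\to\Hom(\cM,\cJ)\]
is bijective for $\cM=\cE_\kappa$. It is then bijective for the summands $\cE_0$ and $\cE_1$ in (b), and by left exactness of $\Hom$ also for $\cM=\cJ$. Thus the identity of $\cJ$ lifts to a section of $u$, and there is a retraction $\cI_\kappa\to\cN$. Since $\cI_\kappa$ is $\cE$-generated, this retraction is zero by \eqref{eq:orth}. So $\cN=0$.
\end{proof}

The passage from $\cE_\kappa$ to $\cJ$ in the last paragraph is the standard projectivization argument of representation theory \cite[\S II.2]{ARS}. See \cite{AK} for a related use of such presentations in moduli theory.

\section{The good Quot functor is representable}\label{sec:main}
We now define the functor in Theorem~\ref{thm:B} and construct its open charts.

\begin{definition}\label{def:quot}
For an $S$-scheme $T$, let $\GoodQuot_\cF(T)$ be the set of subsheaves $\cI\subseteq\cF_T$ such that $\cF_T/\cI$ is finitely presented, is flat over $T$, and has good support proper over $T$. A morphism $T'\to T$ sends $\cI$ to $\cI_{T'}$, which is a subsheaf of $\cF_{T'}$ by flatness.
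\end{definition}

Write $H=\GoodQuot_\cF$. This is a Zariski sheaf, since subsheaves glue and the conditions are local on $T$.

Fix a vector bundle $\cE$ that surjects onto $\cF$. The sheaf $\Phi\cF$ on $X$ is coherent, so Theorem~\ref{thm:quot} for $X\to S$ provides an algebraic space $Q=\Quot_{\Phi\cF}$. By Lemma~\ref{lem:phi}(1), its $T$-points are subsheaves of $\Phi\cF_T$. Put
\[P(T)=\{\cK\in Q(T)\mid\Phi\gen{\cK}=\cK\}.\]

\begin{lemma}\label{lem:closed}
The sets $P(T)$ form a closed subspace $P\subseteq Q$, and $\cI\mapsto\Phi\cI$ defines a morphism $\pi\colon H\to P$.
\end{lemma}
\begin{proof}
By \eqref{eq:adj} we always have $\cK\subseteq\Phi\gen{\cK}$. As $\Phi$ is exact, equality holds if and only if the composite
\[\Phi L\cK\to\Phi\cF_T\to(\Phi\cF_T)/\cK\]
is zero. This map commutes with base change. For the universal subsheaf over the locally noetherian space $Q$ it is a map of coherent sheaves, so Corollary~\ref{cor:zero} gives the first claim.

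Let $\cI\in H(T)$. By Lemma~\ref{lem:phi}, the sheaf $\Phi\cF_T/\Phi\cI=\Phi(\cF_T/\cI)$ is finitely presented and flat with proper support, and it commutes with base change. So $\cI\mapsto\Phi\cI$ is a morphism $H\to Q$. It lands in $P$ because $\gen{\Phi\cI}\subseteq\cI$.
\end{proof}

Let $\cK^\univ\subseteq\Phi\cF_P$ be the universal subsheaf, and let $\cG^\univ$ be the cokernel of $L\cK^\univ\to\cF_P$. The pullback of $\cG^\univ$ along $\cK\in P(T)$ is $\cF_T/\gen{\cK}$. By the definition of $P$,
\begin{equation}\label{eq:univ}
\Phi\cG^\univ=(\Phi\cF_P)/\cK^\univ,
\end{equation}
which is flat with proper support over $P$. Hence $\cG^\univ$ has proper good support, by Lemma~\ref{lem:phi}(4). Together with (G2), this shows that $\supp\cG^\univ\to|P|$ is a closed map.

By (F2), the points where $\cG^\univ$ is not flat over $P$ form a closed subset of $\supp\cG^\univ$. Let $U_\cE\subseteq P$ be the open complement of its image. Over $U_\cE$ the quotient $\cG^\univ$ is flat, so it defines a morphism
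\[\sigma\colon U_\cE\to H,\qquad\cK\mapsto\gen{\cK}.\]

\begin{lemma}\label{lem:open}
The morphism $\sigma$ is representable by open immersions.
\end{lemma}
\begin{proof}
The composite $\pi\sigma$ is the inclusion of $U_\cE$ in $P$. So $\sigma$ is a monomorphism, and $\cI\in H(T)$ lies in its image if and only if
\[\pi(\cI)\in U_\cE(T)\quad\text{and}\quad\gen{\Phi\cI}=\cI.\]
The first condition is represented by an open subscheme of $T$.

The second condition says that the cokernel $\cC$ of $L\Phi\cI\to\cI$ is zero. The sheaf $\cC$ commutes with base change, and it is of finite type because $\cF_T/\cI$ is finitely presented. Let $Z\subseteq|X_T|$ be the good support of $\cF_T/\cI$. Over the complement of $Z$ we have $\cI=\cF_T$, and $\cF_T$ is $\cE$-generated, so $\cC$ vanishes there. The good support of $\cC$ is thus a closed subset of $Z$. As $Z$ is proper over $T$, the image of $\supp\cC$ in $T$ is closed. Finally, $\cC_{T'}=0$ if and only if $T'\to T$ factors through the open complement of this image.
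\end{proof}

From now on we regard the spaces $U_\cE$, for varying $\cE$, as open subfunctors of $H$.

\begin{lemma}\label{lem:cover}
Let $\kappa$ be an algebraically closed field over $R$, and let $\cJ\in H(\kappa)$. If $\cE$ is adapted to $\cJ$, then $\cJ$ lies in $U_\cE$.
\end{lemma}
\begin{proof}
By Definition~\ref{def:adapted}(b), the sheaf $\cJ$ is $\cE$-generated, so $\gen{\Phi\cJ}=\cJ$. It remains to show that $\pi(\cJ)\colon\spec\kappa\to P$ lands in $U_\cE$. Factor this morphism through an \'etale chart $\spec B\to P$, and put $\cI=\gen{\cK^\univ_B}$. The ring $B$ is noetherian, $\cI$ is $\cE$-generated with quotient $\cG^\univ_B$, and the image of $\cI_\kappa$ in $\cF_\kappa$ is $\gen{\Phi\cJ}=\cJ$. Moreover, $\Phi\cG^\univ_B$ is flat by \eqref{eq:univ}. Proposition~\ref{prop:flat} shows that $\cG^\univ$ is flat over $P$ at every point over $\pi(\cJ)$, as required.
\end{proof}

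\begin{proof}[Proof of Theorem~\ref{thm:B}]
The conclusions are Zariski local on $S$. The resolution property passes to open substacks of $\X$, because coherent sheaves on them extend to $\X$ \cite[Corollaire~15.5]{LMB}. We may therefore take $S$ affine, as above.

Let $\cE$ run through the isomorphism classes of vector bundles that surject onto $\cF$. By Lemmas~\ref{lem:adapted}, \ref{lem:open} and~\ref{lem:cover}, the $U_\cE$ are open subfunctors of $H$ that together contain every geometric point. So for each scheme $T$ and each $T\to H$, the open subschemes $T\times_HU_\cE$ cover $T$. Since $H$ is a Zariski sheaf, it is the algebraic space obtained by gluing the $U_\cE$ along the open subspaces $U_\cE\times_HU_{\cE'}$.

Each $U_\cE$ is locally closed in a Quot space on $X$. By Theorem~\ref{thm:quot}, it is separated and locally of finite presentation over the noetherian scheme $S$, and it is a scheme if $X$ is quasi-projective. The last two properties pass to $H$ at once. By Lemmas~\ref{lem:adapted} and~\ref{lem:cover}, any two points of $H(\kappa)$, with $\kappa$ algebraically closed, lie in a common $U_\cE$. Hence the open subspaces $U_\cE\times_SU_\cE$ cover $H\times_SH$. The diagonal of $H$ is a closed immersion over each of them, so $H$ is separated over $S$.
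\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The scheme $S$ is noetherian and excellent, so $X\to S$ is of finite type by (G5). Since $\X_T\to T$ is of finite presentation, a closed substack $\Z\subseteq\X_T$ is of finite presentation over $T$ exactly when $\cO_\Z$ is a finitely presented $\cO_{\X_T}$-module. The good support of $\cO_\Z$ is the underlying set of $\phi_T(\Z)$. Thus $\GoodHilb_\X=\GoodQuot_{\cO_\X}$, and Theorem~\ref{thm:B} applies.
\end{proof}

\section{Invariant Hilbert schemes}\label{sec:inv}
We close by describing the charts in the classical equivariant setting. Let $G$ be a linearly reductive affine algebraic group over a field $k$, acting on an affine $k$-scheme $\spec A$ of finite type. The stack $\X=[\spec A/G]$ has good moduli space $\spec A^G$ \cite[Theorem~13.2]{Alp}. Every coherent sheaf on $\X$ is a quotient of a bundle $\cE=A\otimes_kV$, with $V$ a finite-dimensional representation, and for such a bundle $\Phi M=\Hom_G(V,M)$.

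Theorem~\ref{thm:B} shows that $\GoodHilb_\X$ is a separated scheme, locally of finite type over $k$. On each chart, an invariant ideal is recorded by finitely many of its modules of covariants. Fixing the Hilbert function gives the multigraded and invariant Hilbert schemes of \cite{HS,AB}. Those papers also prove that these pieces are quasi-projective, a boundedness statement that our local argument does not address.

The following example shows why $\cE$ must account for the relations of $\cJ$ as well as its generators.

\begin{example}
Let $G=\mathbb{G}_m$ act on $A=k[x,y]$ through the standard grading, and let $\cF=A$ and $\cE=A\oplus A(-2)^{\oplus2}$. Then $\Phi$ sees only the degrees $0$ and $2$. Over $B=k[t]$, consider the $\cE$-generated ideal
\[\cI=(x^2+ty^2,\ xy).\]
Its quotient $\cG$ is free of rank one in degrees $0$ and $2$, so $\Phi\cG$ is flat. But $\cG$ is not flat, since its part of degree $3$ is $B/(t)$. The ideal $\cJ=(x^2,xy)$ at $t=0$ has a single relation, in degree $3$. After adding the summand $A(-3)$, the bundle $\cE$ is adapted to $\cJ$, and $\Phi\cG$ detects the failure of flatness.
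\end{example}

\end{document}
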